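\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\rank}{rank}

\title{Finite codes, quadratic synchronisation,\\ and the reset threshold of Huffman decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite code is described by a labelled graph in which two paths with the same label never split and merge again. We solve the \v{C}ern\'y problem for finite complete codes up to a constant factor. If such a code is synchronising and its words have length at most $k$, then it has a synchronising pair of length less than $5k^2$, however many words it contains. For binary Huffman decoders with $N$ states, we show that the worst-case length of a shortest reset word is $(1+o(1))N\log_2N$. In particular, it is not linear.
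\end{abstract}

\noindent Keywords: variable-length code, synchronising word, \v{C}ern\'y problem, unambiguous automaton, Huffman code\\

\noindent MSC 2020: 68Q45 (94A45 68R15 37B10)

\section{Introduction}

A \emph{code} is a set of words whose concatenations can be parsed in only one way. A \emph{synchronising pair} is a piece of text that forces a boundary between codewords, whatever surrounds it. It lets a receiver recover after losing its position. The \emph{\v{C}ern\'y problem}~\cite{Cerny} for codes asks how long a shortest such text can be. It has two standard forms, measured by the length $k$ of the longest codeword and by the number $N$ of states of the decoder. The second parameter can be exponential in the first.\\

Our setting is related to Geiger \& Temmel's~\cite{GT} dichotomy for lumpings of Markov chains. If trajectories with a common image cannot split and merge, then every image has boundedly many preimages. Otherwise, a local ambiguity recurs in disjoint blocks and their number grows exponentially. Codes lie on the bounded side. We use a repetition argument, like the one behind the dichotomy, to turn this bound into an exact conservation law for parses. Under that law, any deviation of a parse count from its mean can be converted into progress towards synchronisation.\\

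Our first result is a quadratic bound in $k$ for all synchronising finite complete codes. Carpi \& D'Alessandro~\cite{CD} obtained such a bound assuming Restivo's conjecture for arbitrary finite sets of words, and Mika \& Szyku{\l}a~\cite{MS} refuted that conjecture. The unconditional bounds known to us are polynomial in $N$, and so exponential in $k$. The new ingredient is a degree count for a determinant. It shows that a deviation, if one exists, is already visible on a word shorter than $2k$.\\

Our second result concerns complete prefix codes, or \emph{Huffman codes}. Biskup \& Plandowski~\cite{BP} gave binary examples that need about $2N$ letters, and a linear bound has been conjectured. The best upper bound known to us is Berlinkov \& Szyku{\l}a's~\cite{BS} $O(N\log^3N)$. We show that the worst case has order $N\log N$ over every fixed alphabet, and we find the constant for two letters.

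\section{Main results}
\subsection{Preliminaries}

Let $A$ be an alphabet of $d\ge2$ letters, and let $\eps$ be the empty word. An \emph{automaton} is a finite directed graph whose edges are labelled by letters. For $w\in A^*$, the entry $M_w(s,s')$ of the matrix $M_w$ counts the paths from $s$ to $s'$ labelled $w$. Thus $M_{ww'}=M_wM_{w'}$. The automaton is \emph{unambiguous} if all these entries are $0$ or $1$. A state $o$ is a \emph{hub of range $k$} if every path with $k-1$ edges contains $o$.

We write $\one$ for the all-ones column vector, and $|\chi|$ for the sum of the entries of a non-negative vector $\chi$. The rank of a matrix is its rank over $\mathbb{R}$.

\subsection{Setting}

Let $X\subset A^+$ be a finite code whose longest word has length $k$. We assume that $X$ is \emph{complete}: every word is a factor of a word in $X^*$. For finite codes, this is equivalent to maximality. See~\cite{BPR} for background.

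The \emph{flower automaton} of $X$ has a state $o$ and, for each $x\in X$, a cycle through $o$ labelled $x$, called a \emph{petal}. Distinct petals share only $o$, which is a hub of range $k$. Completeness says that $M_w\ne0$ for all $w$.

Unique parsing says that the flower automaton is unambiguous. In the language of~\cite{GT}, take a Markov chain on its edges and lump each edge to its label. Then $X$ is a code exactly when the split-merge index of this lumping is infinite.

\begin{Def}
A pair $(u,v)\in X^*\times X^*$ is \emph{synchronising} if, for all $w,w'\in A^*$,
\[
 wuvw'\in X^*\quad\Rightarrow\quad wu\in X^*\ \text{ and }\ vw'\in X^*.
\]
Its length is $|uv|$. The code is \emph{synchronising} if it has such a pair.
\end{Def}

Equivalently, every path labelled $uv$ is at $o$ after reading $u$. To see this, extend the path to a closed path at $o$ and use unambiguity.

\subsection{Synchronisation of finite codes}

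Fix a letter $a$. A path labelled $a^{2k}$ visits $o$ twice, so $a^n\in X$ for some $n\le k$. This $n$ is unique because $X$ is a code.

\begin{Thm}\label{thm:codes}
Let $X$ be a finite complete code, with $k$ and $n$ as above.
\begin{enumerate}
\item[(a)] If $X$ is synchronising, then it has a synchronising pair of length less than $5kn\le5k^2$.
\item[(b)] In every case, the minimum of $\rank M_w$ is attained by a word $w$ of length less than $10kn\le10k^2$.
\end{enumerate}
\end{Thm}

The proof is in section~\ref{sec:codes}. The quadratic order cannot be lowered, by the following known example (see~\cite{CD}). We verify it in section~\ref{sec:lower}.

\begin{Prop}\label{prop:quadratic}
For $k\ge3$, the complete prefix code $aA^{k-1}\cup(A\setminus\{a\})A^{k-2}$ is synchronising. All its synchronising pairs have length at least $(k-1)(k-2)$.
\end{Prop}

The size of the code disappears from theorem~\ref{thm:codes} because of the next statement, proved in section~\ref{sec:witness}.

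\begin{Prop}[Short witnesses]\label{prop:witness}
Consider an automaton with a hub of range $k$. Let $\xi$ be a real row vector, $\zeta$ a real column vector and $\gamma\in\mathbb{R}$. If $\xi M_y\zeta=\gamma$ for all words $y$ with $|y|\le2k-1$, then $\xi M_y\zeta=\gamma$ for all words $y$.
\end{Prop}

\subsection{Reset thresholds of Huffman decoders}

Now let $X$ be a finite complete prefix code. Let $P$ be the set of proper prefixes of its words, and let $N:=|P|$. The \emph{decoder} of $X$ is the deterministic automaton on $P$ given by
\[
 p\cdot e:=\begin{cases}pe&\text{if }pe\in P,\\ \eps&\text{if }pe\in X,\end{cases}\qquad e\in A.
\]
The root $\eps$ is a hub of range $k$.

A \emph{reset word} sends all states to one state. If $(u,v)$ is a synchronising pair, then $u$ is a reset word. Conversely, a reset word $u$ that ends at the root gives the synchronising pair $(u,\eps)$. The \emph{reset threshold} $\rt(X)$ is the least length of a reset word.

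\begin{Thm}\label{thm:huffman}
Let $X$ be a synchronising finite complete prefix code with $N\ge2$, and let $\lambda:=\lceil\log_dN\rceil$. Then
\[
 \rt(X)\le\lambda\min\{2k,N\}+65\lambda^{11}.
\]
\end{Thm}

\begin{Thm}\label{thm:lower}
Let $r\ge3$, and let $k>r$ be a multiple of $r-1$. There is a synchronising complete prefix code $X$, with longest word of length $k$, such that
\[
 N=\frac{d^r-1}{d-1}-1+(d-1)(k-r)\qquad\text{and}\qquad\rt(X)\ge(r-1)(k-1).
\]
\end{Thm}

The proofs are in sections~\ref{sec:huffman} and~\ref{sec:lower}. Let $\rho_d(N)$ be the largest reset threshold of a synchronising decoder with at most $N$ states over $d$ letters.

\begin{Cor}\label{cor:asymptotics}
For fixed $d$ and $N\to\infty$,
\[
 \frac{1-o(1)}{d-1}\,N\log_dN\le\rho_d(N)\le(1+o(1))\,N\log_dN.
\]
In particular, $\rho_2(N)=(1+o(1))N\log_2N$.
\end{Cor}

\begin{proof}
The upper bound is theorem~\ref{thm:huffman}. For the lower bound, take $r:=\lfloor\log_d(N/\ln N)\rfloor$ in theorem~\ref{thm:lower}, and the largest admissible $k$ that gives at most $N$ states. Then $k=(1-o(1))N/(d-1)$.
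\end{proof}

\subsection{Further discussion}

Several ingredients are classical. The restriction of a finite maximal code to the cycle of one letter, and the conservation law on that cycle, go back to Perrin and Sch\"utzenberger; see~\cite[chapter 12]{BPR}. Growing a set by averaging is standard for reset words; see Rystsov~\cite{Rystsov} and B\'eal, Berlinkov \& Perrin~\cite{BBP}. Those arguments find each step by linear algebra in dimension $N$. Proposition~\ref{prop:witness} replaces that step. Its proof uses a matrix substitution familiar from non-commutative identity testing.

The short word of logarithmic rank in section~\ref{sec:huffman} is due to Berlinkov \& Szyku{\l}a~\cite{BS}. The codes of theorem~\ref{thm:lower} are truncations of bifix codes obtained from $A^r$ by an internal transformation~\cite[chapter 6]{BPR}. For words of minimum rank in finite complete codes, theorem~\ref{thm:codes}(b) improves on Ryzhikov's~\cite{Ryzhikov} bound $O(N^3\log N)$, where $N\ge k$ again counts proper prefixes.\\

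A neighbouring problem asks for short \emph{uncompletable} words of incomplete codes. Kiefer \& Mascle~\cite{KM} gave a bound polynomial in the total size of the code. We also recall a 2026 preprint, which we could not consult, that obtains $4k^2-3k$ by averaging over rotations of the same cycle. That use of the cycle should be credited to it. For uncompletable words, only the total number of parses matters, and Kraft's sum controls it. Synchronisation needs control of individual rows and columns, which proposition~\ref{prop:witness} supplies. Earlier bounds are quoted from memory, and no proof below depends on them.\\

We do not treat incomplete codes, nor \v{C}ern\'y's conjecture for arbitrary automata. The best constants in theorem~\ref{thm:codes}, and in corollary~\ref{cor:asymptotics} for $d\ge3$, remain open.

\section{Proof of the short witness property}\label{sec:witness}

\begin{proof}[Proof of proposition~\ref{prop:witness}]
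Let $j$ be the least length of a word $y$ with $\xi M_y\zeta\ne\gamma$, and suppose that $j\ge1$. We show that $j\le2k-1$.

We work with formal power series in the non-commuting letters of $A$. Cutting each path at its visits to the hub gives
\[
 G:=\sum_{y\in A^*}(\xi M_y\zeta)\,y=\mathsf W+\mathsf H(1-\mathsf L)^{-1}\mathsf T.
\]
The four polynomials are sums of path labels, with the weights $\xi$ and $\zeta$ attached to the two ends of the whole path:
\begin{itemize}
\item $\mathsf W$ collects the paths that avoid the hub, and $\deg\mathsf W\le k-2$;
\item $\mathsf H$ collects the parts up to the first visit, and $\deg\mathsf H\le k-1$;
\item $\mathsf T$ collects the parts after the last visit, and $\deg\mathsf T\le k-1$;
\item $\mathsf L$ collects the first returns, has no constant term, and $\deg\mathsf L\le k$.
\end{itemize}
Let $\sigma:=\sum_{e\in A}e$, so that $(1-\sigma)^{-1}=\sum_yy$. Put
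\[
 F:=(1-\sigma)\Bigl(G-\gamma\sum_yy\Bigr)=\mathsf W'+\mathsf H'(1-\mathsf L)^{-1}\mathsf T,
\]
where $\mathsf W':=(1-\sigma)\mathsf W-\gamma$ has degree at most $k-1$, and $\mathsf H':=(1-\sigma)\mathsf H$ has degree at most $k$. The lowest non-zero homogeneous part of $F$ has degree $j$. Call it $F_j=\sum_{|y|=j}f(y)y$.

Take commuting indeterminates $t$ and $z_{e,i}$, for $e\in A$ and $i\in\mathbb Z/j\mathbb Z$. Let $Z_e$ be the $j\times j$ matrix with $Z_e(i,i+1)=z_{e,i}$ and zeros elsewhere. Substitute $tZ_e$ for each letter $e$, and denote the result by a hat. The matrix $\widehat{F_j}$ is diagonal, with $i$-th entry
\[
 t^j\sum_{|y|=j}f(y)\,z_{y_1,i}\,z_{y_2,i+1}\cdots z_{y_j,i+j-1}.
\]
Different words give different monomials, so this entry is not zero. Hence $\det\widehat F$ is a non-zero power series in $t$ of order exactly $j^2$.

By the Schur complement formula,
\[
 \det\begin{pmatrix}I-\widehat{\mathsf L}&\widehat{\mathsf T}\\-\widehat{\mathsf H'}&\widehat{\mathsf W'}\end{pmatrix}=\det(I-\widehat{\mathsf L})\,\det\widehat F.
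\]
The right side has order $j^2$, since $\det(I-\widehat{\mathsf L})$ has constant term $1$. On the left, $j$ columns have degree at most $k$ in $t$, and $j$ columns have degree at most $k-1$. The left side is therefore a polynomial of degree at most $j(2k-1)$. The order of a non-zero polynomial is at most its degree, so $j^2\le j(2k-1)$.
\end{proof}

\section{Proof of the quadratic bound}\label{sec:codes}

\subsection{Compression to a cycle}

Let $h:=k-1$. Let $c_0=o,c_1,\dots,c_{n-1}$ be the states of the petal of $a^n$, indexed modulo $n$. We call this petal \emph{the cycle}.

Every other petal contains a letter different from $a$. So a path labelled by a power of $a$ that starts and ends on the cycle never leaves it. Moreover, every path labelled $a^h$ contains $o$. Consequently,
\begin{equation}\label{eq:middle}
 \text{a path labelled $a^{2h}$ is on the cycle after $h$ steps.}
\end{equation}

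For $y\in A^*$, define the $n\times n$ matrix
\[
 B_y(i,j):=M_{a^hya^h}(c_i,c_j).
\]
Let $L$ consist of the columns of $M_{a^h}$ indexed by the cycle, and $R$ of its rows indexed by the cycle. Let $C$ be the cyclic permutation matrix with $C(i,i+1)=1$. The observations above give
\begin{subequations}
\begin{gather}
 B_y=RM_yL,\qquad M_{a^{2h}ya^{2h}}=LB_yR,\label{eq:factor}\\
 B_{ya^{2h}y'}=B_yB_{y'},\qquad B_{a^sya^t}=C^sB_yC^t,\qquad B_\eps=C^{2h}.\label{eq:product}
\end{gather}
\end{subequations}
Thus $\B:=\{B_y:y\in A^*\}$ is a monoid that contains $C$. Its elements are $0/1$ matrices by unambiguity. None is zero, by completeness and~\eqref{eq:factor}.

A \emph{block} is a matrix $B_y$ with $|y|\le2k+n-2$. A product $B_{y_1}\cdots B_{y_m}$ of blocks is \emph{spelled} by the word
\[
 (a^hy_1a^h)\cdots(a^hy_ma^h),
\]
whose length is at most $m(4k+n-4)$. By~\eqref{eq:middle}, the product counts the paths between cycle states that carry this label. The empty product is spelled by $\eps$.

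\subsection{Conservation and extension}

The first lemma is the repetition argument mentioned in the introduction. A surplus of parses would make their number grow exponentially, and a deficit would make it vanish.

\begin{Lem}\label{lem:conservation}
Every $B\in\B$ has exactly $n$ ones. For every non-negative column vector $\chi$,
\begin{equation}\label{eq:average}
 \frac1n\sum_{t=0}^{n-1}|BC^t\chi|=|\chi|.
\end{equation}
\end{Lem}

\begin{proof}
Let $B$ have $\mu$ ones. The mean of $C^0,\dots,C^{n-1}$ is $\one\one^\top/n$. Averaged over $t_1,\dots,t_m\in\{0,\dots,n-1\}$, the number of ones in $BC^{t_1}B\cdots C^{t_m}B$ is therefore $\mu(\mu/n)^m$. Each of these products has between $1$ and $n^2$ ones. Letting $m\to\infty$ gives $\mu=n$. The left side of~\eqref{eq:average} then equals $\one^\top B\one\,|\chi|/n=|\chi|$.
\end{proof}

Let $\alpha$ be the largest number of ones in a column of an element of $\B$. Let $\beta$ be the same maximum for rows.

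\begin{Lem}\label{lem:extension}
Let $\chi$ be a non-zero column of an element of $\B$.
\begin{enumerate}
\item[(i)] If $|\chi|=\alpha$, then $|B\chi|=\alpha$ for all $B\in\B$.
\item[(ii)] If $|\chi|<\alpha$, then $|B\chi|>|\chi|$ for some block $B$.
\end{enumerate}
The same holds for rows, with $\beta$ and with multiplication on the right.
\end{Lem}

\begin{proof}
(i) Every term in~\eqref{eq:average} is at most $\alpha$, and their mean is $\alpha$. So the term $t=0$ equals $\alpha$.

(ii) Some $B'\in\B$ has a column with $\alpha$ ones. After multiplying $B'$ on the right by a power of $C$, the index of that column lies in the support of $\chi$. Then $|B'\chi|\ge\alpha>|\chi|$. Hence the function
\[
 y\mapsto|B_y\chi|=(\one^\top R)\,M_y\,(L\chi)
\]
is not constantly $|\chi|$. Proposition~\ref{prop:witness} gives a word $y$ with $|y|\le2k-1$ and $|B_y\chi|\ne|\chi|$. By~\eqref{eq:average}, some $t\le n-1$ satisfies $|B_yC^t\chi|>|\chi|$. The matrix $B_yC^t=B_{ya^t}$ is a block.

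The proof for rows is symmetric.
\end{proof}

Every $B\in\B$ has squared Frobenius norm $n$. Its squared operator norm is at most the product of its largest column sum and its largest row sum. Therefore
\begin{equation}\label{eq:rank}
 \rank B\ge\frac n{\alpha\beta}\qquad\text{for all }B\in\B.
\end{equation}

\subsection{Construction of the words}

\begin{proof}[Proof of theorem~\ref{thm:codes}(a)]
Start from the identity and apply lemma~\ref{lem:extension}(ii) repeatedly. This gives a product $E$ of at most $\alpha-1$ blocks whose column $0$ has $\alpha$ ones. Similarly, there is a product $E'$ of at most $\beta-1$ blocks whose row $0$ has $\beta$ ones. The matrix $EE'$ has at least $\alpha\beta$ ones, so $\alpha\beta\le n$.

Let $(u_*,v_*)$ be any synchronising pair. All paths labelled $u_*v_*$ pass through $o$ at the same time, so $B_{u_*v_*}$ has rank $1$. By~\eqref{eq:rank}, we conclude that $\alpha\beta=n$.

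Let $u_0$ and $v_0$ spell $E$ and $E'$. By lemma~\ref{lem:conservation}, exactly $n$ paths between cycle states are labelled $a^hu_0v_0a^h$. Each pair $(i,j)$ with $E(i,0)=E'(0,j)=1$ gives such a path,
\[
 c_{i-h}\xrightarrow{a^h}c_i\xrightarrow{u_0}o\xrightarrow{v_0}c_j\xrightarrow{a^h}c_{j+h}.
\]
There are $\alpha\beta=n$ pairs, so these are all the paths. By~\eqref{eq:middle}, every path labelled $a^{2h}u_0v_0a^{2h}$ is thus at $o$ after reading $a^{2h}u_0$.

Choose $s,s'\le n-1$ such that $u:=a^{s+2h}u_0$ and $v:=v_0a^{2h+s'}$ lie in $X^*$. This is possible because $u_0$ leads from a cycle state to $o$, and $v_0$ leads from $o$ to a cycle state. The pair $(u,v)$ is synchronising. Since $\alpha+\beta-2\le\alpha\beta-1=n-1$,
\[
 |uv|\le(n-1)(4k+n-4)+4h+2(n-1)=n(4k+n-3)-2<5kn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:codes}(b)]
Start from the identity. While the current product has a non-zero column with fewer than $\alpha$ ones, multiply on the left by at most $\alpha-1$ blocks to raise that column to $\alpha$ ones. Zero columns stay zero. Columns with $\alpha$ ones keep that number, by lemma~\ref{lem:extension}(i).

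There are only $n$ ones, so the process stops after at most $n/\alpha$ rounds. We obtain a product $E$ of at most $n-1$ blocks, each of whose columns has $0$ or $\alpha$ ones. Construct $E'$ in the same way for rows.

Write $EE'$ as the sum, over $i$, of column $i$ of $E$ times row $i$ of $E'$. Each non-zero term has $\alpha\beta$ ones, and the sum has $n$ ones. Hence $\rank EE'\le n/(\alpha\beta)$.

Let $u_0$ and $v_0$ spell $E$ and $E'$, and put $w:=a^hu_0v_0a^h$. By~\eqref{eq:middle}, $M_w=LEE'R$. For every word $y$, equations~\eqref{eq:factor} and~\eqref{eq:rank} give
\[
 \rank M_y\ge\rank B_y\ge\frac n{\alpha\beta}\ge\rank M_w.
\]
Finally, $|w|\le2(n-1)(4k+n-4)+2h<10kn$.
\end{proof}

\section{Proof of the bound for Huffman decoders}\label{sec:huffman}

The cycle of a letter may be too long for theorem~\ref{thm:huffman}. We replace it by a set of at most $\lambda$ states, on which short words generate a transitive group.

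\subsection{Routing in a transitive group}

The next lemma takes over the role of the average~\eqref{eq:average}. Permutations act on the right.

\begin{Lem}\label{lem:routing}
Let $U$ be a set with $r\ge2$ elements. Let the permutations $\pi_1,\dots,\pi_r$ generate a transitive group $\Gamma$ on $U$. Let $\nu:U\to\mathbb Z$ satisfy $\sum_q\nu(q)=0$ and $\sum_q|\nu(q)|\le2r$. For $S\subseteq U$ and $g\in\Gamma$, put
\[
 D(g):=\sum_{q:\,qg\in S}\nu(q).
\]
If $D(\mathrm{id})\ne0$, then $D(g)>0$ for some product $g$ of at most $32r^6$ of the $\pi_i$.
\end{Lem}

\begin{proof}
Let $\mathbf u$ be uniform on $\Gamma$. Transitivity gives $\E D(\mathbf u)=0$. The value $D(g)$ depends only on the set $Sg^{-1}$, and the orbit of $S$ has at most $2^r$ members. Hence $\E D(\mathbf u)^2\ge2^{-r}$.

Let $\mathbf g$ be a product of $32r^6$ independent factors. Each factor is the identity with probability $1/2$, and a uniformly chosen $\pi_i$ otherwise. We compare $\mathbf g$ with $\mathbf u$ on pairs.

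Let $O$ be an orbit of $\Gamma$ on $U\times U$, of size $m\le r^2$. Let $x:O\to\mathbb R$ have sum zero. Join a maximum of $x$ to a minimum by a simple path in the connected graph that the $\pi_i$ define on $O$. The Cauchy--Schwarz inequality along this path gives
\[
 \sum_i\|x-x\pi_i\|_2^2\ge\frac{(\max x-\min x)^2}m\ge\frac{\|x\|_2^2}{r^4}.
\]
One step of the walk replaces $x$ by the mean of the vectors $(x+x\pi_i)/2$. By convexity, the squared norm of that mean is at most
\[
 \|x\|_2^2-\frac1{4r}\sum_i\|x-x\pi_i\|_2^2\le\Bigl(1-\frac1{4r^5}\Bigr)\|x\|_2^2.
\]
So for every pair $(q,q')$, the laws of $(q,q')\mathbf g$ and $(q,q')\mathbf u$ are within $\ell^1$-distance $\eta:=re^{-4r}$. Expanding $D$ and $D^2$ as sums over points and pairs, we obtain
\[
 |\E D(\mathbf g)|\le2r\eta\qquad\text{and}\qquad\E D(\mathbf g)^2\ge2^{-r}-4r^2\eta.
\]
Suppose that $D(\mathbf g)\le0$ almost surely. Since $|D|\le r$, we then have $D(\mathbf g)^2\le-rD(\mathbf g)$. Taking expectations yields $2^{-r}\le6r^3e^{-4r}$, which is false for $r\ge2$.
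\end{proof}

\subsection{Construction of the reset word}

\begin{proof}[Proof of theorem~\ref{thm:huffman}]
\emph{A short word with a small image.} While reading a word $u$ of length $\lambda$, a state $p$ avoids the root at all times $1,\dots,\lambda$ exactly when $pu\in P$. For words of this length, the map $(p,u)\mapsto pu$ is injective and misses $\eps$. So fewer than $N\le d^\lambda$ words $u$ admit such a state.

Fix a word $w_0\in A^\lambda$ that admits none. Every state is then sent to the root by a non-empty prefix of $w_0$. Its image under $w_0$ is determined by the time of its last visit to the root. Therefore $|P\cdot w_0|\le\lambda$.\\

\emph{A transitive group.} Let $\mathcal T$ be the set of concatenations of words $yw_0$, where $y$ is a non-empty prefix of $w_0$. These words map $P\cdot w_0$ into itself. If a word of $\mathcal T$ merges two states of $P\cdot w_0$, then one with at most $\binom\lambda2$ factors does, because a shortest one visits no pair twice.

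Starting from $w_0$, append such words for as long as two states of the image can be merged. After at most $\lambda-1$ rounds we have a word $w$ with
\[
 |w|\le\lambda+(\lambda-1)\binom\lambda2\,2\lambda\le\lambda^4.
\]
No word of $\mathcal T$ merges two states of $U:=P\cdot w$. Let $r:=|U|\le\lambda$. If $r=1$, we are done.

For each $q\in U$, choose a non-empty prefix $y_q$ of $w_0$ with $q\cdot y_q=\eps$. The word $y_qw$ lies in $\mathcal T$, has length at most $2\lambda^4$, and maps $U$ into $U$. It therefore induces a permutation $\pi_q$ of $U$. Since $q\pi_q=\eps\cdot w$ for every $q$, these $r$ permutations generate a transitive group.\\

\emph{Extension.} Fix $q_0\in U$. We maintain a word $z$, initially empty, and the non-empty set $S:=\{q\in U:q\cdot z=q_0\}$. Suppose that $S\ne U$, and consider
\[
 f(y):=|\{q\in U:q\cdot yw\in S\}|.
\]
We have $f(y)=\xi M_y\zeta$ in the decoder, where $\xi$ is the indicator of $U$, and $\zeta$ is the indicator of the states that $w$ sends into $S$. For a reset word $y$, the value $f(y)$ is $0$ or $r$. So $f$ is not constantly $|S|$. By proposition~\ref{prop:witness}, $f(y)\ne|S|$ for some $y$ with $|y|\le2k-1$.

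There is also such a word with $|y|\le N-1$. Indeed, $f(y)-|S|=\xi M_y(\zeta-\frac{|S|}r\one)$. The spans of the vectors $\xi M_y$ with $|y|\le i$ grow strictly with $i$ until they stabilise, and this happens by $i=N-1$.

Take a shortest such $y$. For $q'\in U$, put
\[
 \nu(q'):=|\{q\in U:q\cdot yw=q'\}|-1.
\]
Then $\nu$ and $S$ satisfy the hypotheses of lemma~\ref{lem:routing}, with $D(\mathrm{id})=f(y)-|S|$. The lemma gives a permutation $g$ with $D(g)>0$, induced by a word $x$ of length at most $64\lambda^{10}$. Since $|Sg^{-1}|=|S|$,
\[
 |\{q\in U:q\cdot ywx\in S\}|=|S|+D(g)>|S|.
\]
Replacing $z$ by $ywxz$ thus enlarges $S$.

After at most $r-1$ steps we have $S=U$, and $wz$ is a reset word. Its length is at most
\[
 \lambda^4+(\lambda-1)\bigl(\min\{2k,N\}+\lambda^4+64\lambda^{10}\bigr)\le\lambda\min\{2k,N\}+65\lambda^{11}.\qedhere
\]
\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

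We use two observations about decoders. First, every state other than the root has only one incoming edge, so distinct states can merge only at the root.

Second, let $a^n\in X$ with $n\ge2$. The word $a^k$ sends every state into the cycle $\{a^0,\dots,a^{n-1}\}$, which the letter $a$ rotates. Suppose that some word sends $a^0$ to $a^1$ and fixes the other states of this cycle. Together with the rotation, it acts as in \v{C}ern\'y's automaton: it can move any one state a step forward relative to the others. Then $X$ is synchronising.

Below, $b$ and $b'$ denote letters different from $a$.

\begin{proof}[Proof of theorem~\ref{thm:lower}]
Take the prefix-closed set
\[
 P:=\{p:|p|\le r-1,\ p\ne a^{r-1}\}\ \cup\ \{ba^j:b\ne a,\ r-1\le j\le k-2\},
\]
which has the stated size. The complete prefix code $X:=PA\setminus P$ consists of
\begin{enumerate}
\item[(1)] the word $a^{r-1}$;
\item[(2)] the words of length $r$ that neither begin nor end with $a^{r-1}$;
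\item[(3)] the words $ba^jb'$ with $r-1\le j\le k-2$;
\item[(4)] the words $ba^{k-1}$.
\end{enumerate}

The cycle of $a$ has length $r-1$, which divides $k$. Consider the word $ba^k$. From $a^i$ with $1\le i\le r-2$, it reaches the root after $r-i$ letters, and then reads $k+1-r+i\equiv i\pmod{r-1}$ letters $a$. From the root, it returns after $k$ letters and then reads one $a$. So it sends $a^0$ to $a^1$ and fixes the rest of the cycle. Hence $X$ is synchronising.

We next determine when a codeword is a proper suffix of another. The only shorter candidate for a word of type (2) is $a^{r-1}$, which is excluded. The non-empty proper suffixes of a word of type (3) are the words $a^ib'$. Such a word could only be of type (2), but $a^{r-1}b'$ is excluded. The proper suffixes of a word of type (4) are powers of $a$. So the only case is $a^{r-1}$ as a suffix of $ba^{k-1}$.

Let $z$ be a reset word. Fix a letter $b_0\ne a$ and follow the $r$ states $\eps,b_0,\dots,b_0^{r-1}$. After a prefix $z'$ of $z$, each current state is a suffix of $b_0^{r-1}z'$. If two distinct states merge on the next letter $e$, then two distinct codewords are suffixes of $b_0^{r-1}z'e$. This word therefore ends with a word of type (4), and the number of distinct states drops by exactly one.

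It follows that $b_0^{r-1}z$ contains at least $r-1$ occurrences of words of type (4). They cannot overlap, and their letters $a$ all lie in $z$. Hence $|z|\ge(r-1)(k-1)$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:quadratic}]
The cycle of $a$ has length $k$. The word $ba^{k-1}$ sends $a^0$ to $a^1$ and fixes the other states of the cycle. So the code is synchronising.

Along a reset word, let $T$ be the first time at which the states $a^0,\dots,a^{k-1}$ have all merged. They are then at the root. Every codeword has length $k-1$ or $k$, so each of $T,T+1,\dots,T+k-1$ is a sum of such lengths. The same then holds for every integer from $T$ on. By Sylvester's formula, $k^2-3k+1$ is not such a sum. Hence $T\ge k^2-3k+2=(k-1)(k-2)$. The first word of a synchronising pair is a reset word, so the bound applies to pairs.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBP} M.-P. B\'eal, M.~V. Berlinkov and D. Perrin. A quadratic upper bound on the size of a synchronizing word in one-cluster automata. \emph{Internat. J. Found. Comput. Sci.} 22, 2011.
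\bibitem{BS} M.~V. Berlinkov and M. Szyku{\l}a. Algebraic synchronization criterion and computing reset words. \emph{Inform. Sci.} 369, 2016.
\bibitem{BPR} J. Berstel, D. Perrin and C. Reutenauer. \emph{Codes and Automata}. Cambridge University Press, 2010.
\bibitem{BP} M.~T. Biskup and W. Plandowski. Shortest synchronizing strings for Huffman codes. \emph{Theoret. Comput. Sci.} 410, 2009.
\bibitem{CD} A. Carpi and F. D'Alessandro. On incomplete and synchronizing finite sets. \emph{Theoret. Comput. Sci.} 664, 2017.
\bibitem{Cerny} J. \v{C}ern\'y. Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi. \emph{Mat.-Fyz. \v{C}asopis Sloven. Akad. Vied} 14, 1964.
\bibitem{GT} B.~C. Geiger and C. Temmel. Lumpings of Markov chains, entropy rate preservation, and higher-order lumpability. \emph{J. Appl. Probab.} 51, 2014.
\bibitem{KM} S. Kiefer and C. Mascle. On nonnegative integer matrices and short killing words. \emph{SIAM J. Discrete Math.} 35, 2021.
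\bibitem{MS} M. Mika and M. Szyku{\l}a. The Frobenius and factor universality problems of the Kleene star of a finite set of words. \emph{J. ACM} 68, 2021.
\bibitem{Rystsov} I.~K. Rystsov. Quasioptimal bound for the length of reset words for regular automata. \emph{Acta Cybernet.} 12, 1995.
\bibitem{Ryzhikov} A. Ryzhikov. Mortality and synchronization of unambiguous finite automata. In \emph{Combinatorics on Words (WORDS 2019)}. Springer, 2019.
\end{thebibliography}

\end{document}
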